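\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{An elementary proof of the Gavrilov--Iliev theorem on the displacement map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavrilov and Iliev found conditions under which the leading term $M(t)$ of
the displacement map of a perturbed polynomial Hamiltonian system satisfies
an equation of Fuchs type, or is an Abelian integral. We give a short proof
of their theorem. It does not construct their universal monodromy
representation, and it does not appeal to the algebraic de Rham theorem, to
the regularity theorem for periods, or to iterated integrals. Once the level
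curves are projected to a line, a Vandermonde determinant and Gronwall's
inequality suffice. Cauchy's inequality then gives a new proof that the
growth hypothesis of the theorem always holds.
\end{abstract}

\section{Introduction}

Let $f$ be a nonconstant polynomial on the plane, and perturb its Hamiltonian
system to
\begin{equation}\label{system}
\dot x=f_y+\eps P(x,y,\eps),\qquad \dot y=-f_x+\eps Q(x,y,\eps).
\end{equation}
Here $P,Q$ are polynomials in $x,y$ with coefficients analytic at $\eps=0$.
On a transversal to a family of ovals $l(t)\subset\{f=t\}$, with $t=f$ as
coordinate, the first return map is either the identity or has the form
\begin{equation}\label{return}
t\mapsto t+\eps^kM(t)+O(\eps^{k+1}),\qquad M\not\equiv0 .
\end{equation}
The zeros of the {\it generating function} $M$ control the limit cycles born
from the ovals. For $k=1$ it equals $\int_{l(t)}(Q\,dx-P\,dy)|_{\eps=0}$.
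For $k>1$ it need not be the integral of any rational one-form over $l(t)$.

Gavrilov and Iliev \cite{gi} attached to the loop $l_0=l(t_0)$ an abelian
group $H_1^{l_0}$, which maps to the homology of the complex level curve.
Their main theorem \cite[Theorem 2]{gi} has three claims. If $H_1^{l_0}$ has
finite dimension, then $M$ solves a linear differential equation of order at
most this dimension. If $M$ also has moderate growth, the equation is of
Fuchs type. If, further, $H_1^{l_0}$ injects into the homology, then $M$ is
an Abelian integral. Our purpose is to give a simpler proof of all three
claims (Theorem \ref{main}).

The proof in \cite{gi} first builds a representation of the fundamental group
of the base on $H_1^{l_0}$ and compares it with the monodromy of $M$. It
then takes two determinants. The second one rests on the algebraic de Rham
theorem \cite{gr}, and it also needs the moderate growth of Abelian
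integrals, that is, the regularity theorem. The later proofs known to us
reach further but use more. Gavrilov \cite{ga} wrote $M$ in terms of iterated
integrals, by Fran\c coise's recursion, and deduced that it always satisfies
an equation of Fuchs type. Bobie\'nski \cite{bo} also obtained an equation of
finite order. Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera
\cite{mnop} recovered the third claim from a more general result, proved with
Chen's theorem and the Baker--Campbell--Hausdorff formula.

We keep from \cite{gi} the additivity of $M$ and the classical use of
determinants. The simplifications are the following.
\begin{itemize}
\item No group has to act on $H_1^{l_0}$. We only use that a linear relation
between loops is also a relation between branches of $M$ (Proposition
\ref{branches}). One instance of Cramer's rule then serves for all three
claims.
\item The de Rham theorem is replaced by the nonvanishing of a Vandermonde
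determinant (Proposition \ref{moments}).
\item The regularity theorem is replaced by Gronwall's inequality. In
logarithmic time, the branch points of the level curves follow a Lipschitz
vector field, and we let its flow carry the loops (Proposition \ref{flow}).
\end{itemize}
The proof is complete at the end of section 2. Section 3 is a supplement.
There the same flow, with Cauchy's inequality in $\eps$, gives the theorem of
\cite{ga} without any formula for $M$.

Several ingredients are borrowed. The congruence (\ref{commute}) is a form of
\cite[Lemma 1]{gi}; see also \cite[section 3]{mnop}. Cauchy integrals of
algebraic functions, and trees joining branch points, are tools from the
polynomial moment problem \cite{pry,pm}. Puiseux expansions of the branch
points are the usual starting point of growth estimates. In
\cite[section 3.2]{ga} they are used to bound the number of sides of a
polygonal loop, by studying where three branch points become collinear. The
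flow makes such a count unnecessary. It is defined by McShane's formula
\cite{mc}, and integrating Lipschitz fields is a standard device in
equisingularity theory \cite{mo}.

\section{Generating functions and Abelian integrals}

From now on all the data may be complex. Let $\Delta$ be the finite set of
atypical values of $f$, critical values included, so that $f$ is a locally
trivial fibration over $B=\C\setminus\Delta$. Fix $t_0\in B$ and a loop $l_0$
on $\Gamma=f^{-1}(t_0)$. Along a path in $B$ the loop is transported to loops
$l(t)\subset f^{-1}(t)$, unique up to free homotopy.

At $c\in\Delta$ we use the coordinate $\tau=t-c$, and at $c=\infty$ the
coordinate $\tau=1/t$. A {\it sector} at $c$ is a set $0<|\tau|\le r$,
$|\arg\tau|\le\theta$ on the Riemann surface of $\log\tau$, with $r$ small.
A multivalued holomorphic function on $B$ has {\it moderate growth} if each
of its branches in each sector is $O(|\tau|^{-N})$ for some $N$. This
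property passes to sums, products and derivatives.

\subsection{The branches of the generating function}

Take a path on $\Gamma$ and transversal discs at its ends, both with the
coordinate $t=f$. Lifting the path to the complex trajectories of
(\ref{system}) defines its {\it holonomy}, a holomorphic germ
$g(t,\eps)=t+O(\eps)$ at $(t_0,0)$. All germs of this form make up a group
$G$ under composition in $t$. Holonomy is unchanged by homotopies with fixed
ends, and it turns concatenation into composition. So a free homotopy of a
loop, or a change of disc, conjugates its holonomy in $G$.

Let $G_j$ be the set of germs $\psi=t+\eps^jm(t)+O(\eps^{j+1})$, where
$j\ge1$ and $m$ may be zero. For $g\in G$ we have $\partial_tg=1+O(\eps)$ and
$m(g)=m(t)+O(\eps)$, whence
\begin{equation}\label{commute}
g\circ\psi\equiv g+\eps^jm\equiv\psi\circ g\pmod{\eps^{j+1}} .
\end{equation}
Thus $G_j$ is a normal subgroup of $G$, and $\psi\mapsto m$ is an additive
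homomorphism on $G_j$, invariant under conjugation by $G$. In particular, if
the holonomy of a loop $l$ is not the identity, then its leading term, as in
(\ref{return}), depends only on the free homotopy class of $l$. We denote its
coefficient by $M(l,t)$. We assume that this is the case for $l_0$, write $k$
for the exponent, and put $M(t)=M(l_0,t)$.

Let $S$ be the set of free homotopy classes obtained by transporting $l_0$
along closed paths in $B$. The elements of $\pi_1(\Gamma)$ whose free class
belongs to $S$ generate a normal subgroup $\hat S$. Following \cite{gi}, put
$$
H_1^{l_0}=\hat S/[\pi_1(\Gamma),\hat S].
$$
This group is abelian, each $l\in S$ has a class $[l]$ in it, and it maps
canonically to $H_1(\Gamma,\Z)$. By its dimension we mean its rank. If
$\Gamma$ is disconnected, we take the direct sum of these groups over the
components.

\begin{proposition}\label{branches}
The function $M$ continues analytically along every path in $B$. The result
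is the generating function of the transported loop, with the same $k$. If
$l_i\in S$ and $n_i\in\Z$, then
$$
\sum n_i[l_i]=0\ \mbox{ in }H_1^{l_0}
\quad\Longrightarrow\quad \sum n_iM(l_i,t)\equiv0 .
$$
\end{proposition}
{\bf Proof.} The holonomy of a loop on $f^{-1}(t_1)$ is defined for $t$ in a
disc about $t_1$. Its germ at another point $t_2$ of this disc is the
holonomy of the nearby loop on $f^{-1}(t_2)$. By the identity theorem, the
two leading terms have the same exponent and are germs of one function.
Covering a path by such discs proves the first two assertions.

It follows that the loops of $S$, and hence all elements of $\hat S$, have
holonomy in $G_k$. By (\ref{commute}), the coefficient of $\eps^k$ is a
homomorphism on $\hat S$ which vanishes on $[\pi_1(\Gamma),\hat S]$. It sends
$[l]$ to $M(l,t)$ for each $l\in S$. $\Box$

\subsection{Projection of the level curves to a line}

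This subsection is not needed for the first two claims of the theorem.
After a linear change of variables, $f$ is monic in $y$ of degree $d=\deg f$.
The roots $y_1,\dots,y_d$ of $f(x,y)=t$ then satisfy
\begin{equation}\label{roots}
y_j=O(1+|x|+|t|).
\end{equation}
Put
\begin{equation}\label{disc}
D(x,t)=x\prod_{j=1}^df_y(x,y_j).
\end{equation}
Up to sign this is $x$ times the discriminant of $f-t$ in $y$, so it is a
nonzero polynomial. (The factor $x$ will keep the origin at rest under our
flow.) The map $(x,y)\mapsto(x,f(x,y))$ is proper, and over $\{D\ne0\}$ it is
a covering with $d$ sheets.

\begin{proposition}\label{moments}
If $\delta\in H_1(\Gamma,\C)$ and $\int_\delta x^py^q\,dx=0$ for all
$p,q\ge0$, then $\delta=0$.
\end{proposition}
{\bf Proof.} As $t_0$ is a regular value, $f-t_0$ has no multiple factor, and
$D(x,t_0)$ has finitely many zeros. Take a simple polygonal arc $T$ in the
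$x$-plane which has these zeros among its vertices. Its preimage in $\Gamma$
is a graph with $d$ edges over each side of $T$. The branched covering
$x:\Gamma\to\C$ is unbranched off $T$, so the deformation retraction of the
plane onto $T$ lifts to one of $\Gamma$ onto this graph. We may therefore
write $\delta$ as a linear combination of edges, oriented as $T$ is.

On each side of $T$ put $\phi_q(x)=\sum_jn_jy_j(x)^q$, where $n_1,\dots,n_d$
are the coefficients of the edges over that side. The hypothesis says that
$\int_Tx^p\phi_q\,dx=0$ for all $p$. Expanding in powers of $1/z$, we see
that
$$
\frac1{2\pi i}\int_T\frac{\phi_q(x)\,dx}{x-z}
$$
vanishes for large $z$, and hence on the connected set $\C\setminus T$. The
jump of this Cauchy integral across a side is $\phi_q$. So
$\sum_jn_jy_j^q=0$ for $q=0,\dots,d-1$. Inside a side the $y_j$ are distinct,
and the Vandermonde determinant gives $n_1=\dots=n_d=0$. $\Box$

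\begin{proposition}\label{flow}
Let $l(t)$ be a continuous family of free homotopy classes over a sector.
Then $l(t)$ has a representative whose projection $\lambda_t$ to the
$x$-plane satisfies, for some $N$,
$$
\operatorname{length}\lambda_t+
\max_{x\in\lambda_t}\Bigl(|x|+\frac1{|D(x,t)|}\Bigr)=O(|\tau|^{-N}).
$$
In particular, by $(\ref{roots})$, the integrals $\int_{l(t)}x^py^q\,dx$ have
moderate growth.
\end{proposition}
{\bf Proof.} For $0<|\tau|\le r$ we have $D=b(t)\prod_\mu(x-x_\mu)^{e_\mu}$.
Here the polynomial $b$ does not vanish, and $x_0=0,x_1,\dots$ are convergent
Puiseux series in $\tau$ with distinct values. Use $\zeta=\log\tau$ as the
variable, so that the sector becomes a half-strip. The logarithmic derivative
in $\zeta$ of a nonzero Puiseux series tends to its leading exponent as
$\tau\to0$. Hence there is a constant $C$ such that
\begin{equation}\label{lip}
|\dot x_\mu-\dot x_\nu|\le C|x_\mu-x_\nu|
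\end{equation}
whenever $\zeta$ moves in the half-strip with unit speed.

Fix a point $\zeta_0$ of the half-strip. Over it choose a smooth
representative of the family whose projection $\lambda$ misses the $x_\mu$.
Move from $\zeta_0$ to any other point $\zeta$ along a segment, with unit
speed, and define a time-dependent vector field $v$ on the $x$-plane by
$$
\re v(x)=\min_\mu\bigl(\re\dot x_\mu+C|x-x_\mu|\bigr),\quad
\im v(x)=\min_\mu\bigl(\im\dot x_\mu+C|x-x_\mu|\bigr).
$$
It is continuous in time and $2C$-Lipschitz in $x$, and (\ref{lip}) gives
$v(x_\mu)=\dot x_\mu$. So the $x_\mu$ are trajectories of $v$. By Gronwall's
inequality, the flow multiplies every distance by a factor between $1/K$ and
$K$, where
$$
K=e^{2C|\zeta-\zeta_0|}=O(|\tau|^{-2C}).
$$
Let the flow carry $\lambda$ to $\lambda_t$. The moving loop never meets
$\{D=0\}$, so its motion lifts to a continuous family of loops on the level
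curves, which ends with a representative of $l(t)$. The length of $\lambda_t$
is $O(K)$, and so are $|x|=|x-x_0|$ and all $1/|x-x_\mu|$ on $\lambda_t$.
The factorization of $D$ gives the remaining bound. $\Box$

\subsection{Main result}

\begin{theorem}[Gavrilov and Iliev]\label{main}
Suppose that $H_1^{l_0}$ has finite dimension.
\begin{enumerate}
\item The generating function $M$ solves an equation
\begin{equation}\label{ode}
a_0(t)w^{(n)}+a_1(t)w^{(n-1)}+\dots+a_n(t)w=0,\qquad a_0\not\equiv0,
\end{equation}
of order $n\le\dim H_1^{l_0}$, with coefficients holomorphic on
$\C\setminus\Delta$.
\item If $M$ has moderate growth, this equation is of Fuchs type.
\item If $M$ has moderate growth and $H_1^{l_0}\to H_1(\Gamma,\Z)$ is
injective, then $M(t)=\int_{l(t)}\omega$ for a rational one-form $\omega$ on
$\C^2$, where $l(t_0)=l_0$.
\end{enumerate}
\end{theorem}
{\bf Remarks.}
\begin{enumerate}
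\item As in \cite{gi}, we use Fuchs' criterion \cite[\S19]{iy}: a linear
equation with polynomial coefficients is of Fuchs type if and only if all its
solutions have moderate growth at every singular point, infinity included.
\item In \cite{gi} the group $H_1^{l_0}$ is defined for a connected surface.
For disconnected fibres the sum over the components is necessary. For
$f=x^2y^2$, $P=0$, $Q=y+xy^2$ and the loop $|x|=1$, $xy=\sqrt t$, one has
$M=2\pi i(\sqrt t+t)$. This forces $n\ge2$, while each component contributes
only $\Z$.
\end{enumerate}
All three claims will come from the following form of Cramer's rule.

\begin{lemma}\label{cramer}
Let $u_0,\dots,u_n$ be holomorphic germs at $t_0$ with values in $\C^n$,
which continue along all paths in $B$, and let
$\det(u_1,\dots,u_n)\not\equiv0$. Suppose that each closed path $\gamma$
takes every $u_j$ to $A_\gamma u_j$, where the constant matrix $A_\gamma$
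does not depend on $j$. Then $\sum a_ju_j=0$ for some holomorphic functions
$a_j$ on $B$ with $a_0\not\equiv0$. If the $u_j$ have moderate growth, the
$a_j$ may be taken to be polynomials.
\end{lemma}
{\bf Proof of Lemma \ref{cramer}.} Let $W_j$ be $(-1)^j$ times the
determinant of the vectors other than $u_j$. Then $\sum W_ju_j=0$. The path
$\gamma$ multiplies every $W_j$ by $\det A_\gamma$, which is nonzero because
$W_0\not\equiv0$. Take generators $\gamma_c$ of $\pi_1(B,t_0)$, each going
once around one point $c\in\Delta$. Choose $\alpha_c$ with
$e^{2\pi i\alpha_c}\det A_{\gamma_c}=1$. Then the functions
$$
a_j=W_j\prod_{c\in\Delta}(t-c)^{\alpha_c}
$$
are single-valued. Under moderate growth they have at most poles on
$\Delta\cup\{\infty\}$, and adding large integers to the $\alpha_c$ makes
them polynomials. $\Box$

\vspace{2ex}\noindent
{\bf Proof of Theorem \ref{main}.} By Proposition \ref{branches}, the
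branches of $M$ at $t_0$ span a complex vector space $V$ of dimension
$n\le\dim H_1^{l_0}$. Let $u$ be a column whose entries form a basis of $V$.
A closed path multiplies $u$, and therefore all its derivatives, by one
constant matrix. The Wronskian of $u$ is not identically zero. Lemma
\ref{cramer}, applied to $u^{(n)},\dots,u',u$, gives an equation (\ref{ode})
whose space of solutions is $V$. If $M$ has moderate growth, then so have all
the solutions, and the coefficients are polynomials. This proves claims 1
and 2.

Now let $H_1^{l_0}\to H_1(\Gamma,\Z)$ be injective. Clearing denominators in
Proposition \ref{branches}, we see that every linear relation in
$H_1(\Gamma,\Q)$ between loops of $S$ also holds between their generating
functions. In particular $l_0$ is not zero in $H_1(\Gamma,\Q)$. Choose
$l_1=l_0,l_2,\dots,l_s\in S$ whose classes form a basis of the span of $S$
in this space. A closed path transports $l_i$ to a loop of $S$ homologous to
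some $\sum_jA_{ij}l_j$. Hence it multiplies all the columns
$$
u_0=\bigl(M(l_i,t)\bigr)_{i=1}^s,\qquad
u_\eta=\Bigl(\int_{l_i(t)}\eta\Bigr)_{i=1}^s\quad(\eta=x^py^q\,dx)
$$
by the same matrix $A$. These columns have moderate growth, by hypothesis and
by Proposition \ref{flow}. By Proposition \ref{moments}, no nonzero linear
form on $\C^s$ vanishes on all the $u_\eta(t_0)$. So some $s$ of them, say
those for $\eta_1,\dots,\eta_s$, are independent. Lemma \ref{cramer} gives a
relation $a_0u_0+\sum a_ju_{\eta_j}=0$ with polynomial coefficients, and its
proof shows that $a_0(t_0)\ne0$. The first row of this relation reads
$$
M(t)=\int_{l(t)}\omega,\qquad
\omega=-\sum_{j=1}^s\frac{a_j(f)}{a_0(f)}\,\eta_j .\qquad\Box
$$

\section{Removing the growth and finiteness hypotheses}

\begin{theorem}[Gavrilov \cite{ga}]\label{always}
Every generating function has moderate growth, and its branches span a space
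of finite dimension.
\end{theorem}
By the proof of Theorem \ref{main}, it follows that $M$ always satisfies an
equation of Fuchs type, and that injectivity alone makes it an Abelian
integral.

\vspace{2ex}\noindent
{\bf Proof.} Where $f_y\ne0$, we may use $x$ and $h=f(x,y)$ as local
coordinates. The trajectories of (\ref{system}) then satisfy
\begin{equation}\label{scalar}
\frac{dh}{dx}=\eps\,\frac{Pf_x+Qf_y}{f_y+\eps P}.
\end{equation}
Fix a branch of $M$ in a sector. Take the loops $\lambda_t$ given by
Proposition \ref{flow} for the corresponding family $l(t)$, and let $\tau$ be
small.

For $x\in\lambda_t$ and $|h-t|\le1$, any fixed polynomial in $x$, $h$ and the
roots $y_j(x,h)$ is bounded by a power of $1/|\tau|$, by (\ref{roots}).
Applying this to $\partial_hD$, we find $N_1>0$ such that
$$
|D(x,h)|\ge\tfrac12|D(x,t)|\qquad
\mbox{for } x\in\lambda_t,\quad |h-t|\le|\tau|^{N_1}.
$$
For $h$ in this disc, the roots therefore continue holomorphically along
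$\lambda_t$. By (\ref{disc}), $1/f_y$ is also bounded there by a power of
$1/|\tau|$. Hence there is $N_2>0$ with the following property. For
$|\eps|\le|\tau|^{N_2}$ we have $|\eps P|\le\frac12|f_y|$, and the modulus of
the right side of (\ref{scalar}), multiplied by the length of $\lambda_t$, is
at most $\frac12|\tau|^{N_1}$.

So the solution which starts at $h=t$ stays inside the disc while $x$ runs
through $\lambda_t$. Its increment is a holomorphic function of $\eps$ for
$|\eps|<|\tau|^{N_2}$, bounded by $1$. This increment is the displacement
along $l(t)$ on a vertical transversal. By Proposition \ref{branches}, its
coefficient of $\eps^k$ is $M(t)$, and Cauchy's inequality gives
$$
|M(t)|\le|\tau|^{-kN_2}.
$$

For the second assertion we use nilpotence, as in \cite{ga,bo}. By
(\ref{commute}), each $G_j/G_{j+1}$ is central in $G/G_{j+1}$, so
$G/G_{k+1}$ is nilpotent. The image in it of the fundamental group of a
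component of $\Gamma$ is thus a finitely generated nilpotent group. Every
subgroup of such a group is finitely generated \cite[Chapter 10]{ha}. This
applies to the image of $\hat S$, which is the additive group generated by
the $M(l,t)$ with $l\in S$ on that component. As there are finitely many
components, the theorem follows. $\Box$

\end{document}
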